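\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of global existence versus blow-up]{A short proof of global
existence versus blow-up for a fourth order parabolic PDE with Hessian nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $u_t+\Delta^2u=\det(D^2u)+\lambda f$ models the epitaxial growth of a film.
Escudero, Gazzola and Peral proved that it is well posed, locally for all data and globally
for small data. For Dirichlet conditions and no source, they also gave criteria for finite
time blow-up and for decay, and showed that global solutions converge to equilibria.
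We give a short proof of these results in full strength. It rests on one contraction, one
first order differential inequality and one Gronwall estimate.\par\noindent
{\bf R\'esum\'e.} Nous donnons une preuve courte des r\'esultats d'Escudero, Gazzola et
Peral sur l'existence, l'explosion et la convergence des solutions de
$u_t+\Delta^2u=\det(D^2u)+\lambda f$. Elle repose sur une contraction, une in\'egalit\'e
diff\'erentielle du premier ordre et une estimation de Gronwall.
\end{abstract}
\maketitle

\section{Introduction}

Thin crystalline films are often produced by depositing atoms slowly on a substrate, whose
lattice the new layers inherit. At scales much larger than the atomic one, the film is
described by its height $u$ over a planar region, and $u$ is expected to obey a partial
differential equation \cite{BS}. The best known model is the second order equation of
Kardar, Parisi and Zhang \cite{KPZ}. When matter is redistributed along the surface, fourth
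order models take its place, and geometric considerations \cite{E08} single out the one
studied here.

Let $\Omega\subset\mathbb{R}^2$ be a smooth bounded domain and let
$Q_T=\Omega\times(0,T)$. We deal with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t+\Delta^2u=\det(D^2u)+\lambda f\qquad&\text{in }Q_T,\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $\lambda\in\mathbb{R}$ and $f\in L^2(Q_T)$, under one of the boundary conditions
$$
u=u_\nu=0\quad\text{(Dirichlet)},\qquad\qquad u=\Delta u=0\quad\text{(Navier)}.
$$

Stationary solutions were found by Escudero and Peral \cite{EP}. The basic result on the
evolution is due to Escudero, Gazzola and Peral \cite{EGP}, and it has two parts. The first
is a well-posedness theorem for both boundary conditions \cite[Theorem 3.2]{EGP}. The second
is the alternative between blow-up and convergence for the Dirichlet problem without source
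\cite[Theorems 4.6, 4.7, 4.9, 4.10]{EGP}. The study of blow-up and of the life span was
continued in \cite{XZ,Z,E21}. For the periodic problem with small data in Wiener spaces, see
\cite{GM,FGMP}.

We prove both parts, with no additional assumption and without using any result of these
papers. The five statements just quoted are contained, in that order, in Theorems
\ref{exist}, \ref{low}, \ref{high}, \ref{decay} and \ref{conv} below. The argument is
simpler in three places.

First, existence is obtained in \cite{EGP} from a Galerkin scheme with weak compactness,
followed by two separate fixed point arguments. We use an exact identity for the linear
problem and a single contraction of Fujita--Kato type \cite{FK}. One smallness condition
then gives local existence, global existence for small data and the continuation criterion.

Second, the two blow-up theorems of \cite{EGP} each require a run of Levine's concavity
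method \cite{L}. We observe instead that the quotient
$$
\frac{\|u(t)\|_2^2}{\lambda_1\|u(t)\|_2^2-6J(u(t))}\,,
$$
where $J$ is the energy and $\lambda_1$ the first eigenvalue of $\Delta^2$, decreases at
rate at least $\frac12$ once it is positive. This is the high energy criterion. Read in the
contrapositive, it is also an a priori bound for every global solution, from which the low
energy criterion follows at once. The denominator appears in \cite[Proposition 5.1]{EGP},
and first order inequalities of this kind are known for second order equations; see
Philippin and Proytcheva \cite{PP}.

Third, global solutions are controlled in \cite{EGP} by excluding unbounded oscillations of
the norm, and then by weak continuity of the determinant and an elliptic bootstrap. None of
this is needed. The Gronwall estimate that gives uniqueness, applied to $u$ and its time
translates, shows directly that $u_t\to0$. The bounds in $W^{2,2}$ and $W^{4,2}$ are then
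read off from the equation. This is a form of the uniform Gronwall argument \cite{T}.

The individual tools are thus classical; our contribution is the way they are combined.
That a global solution has only one limit point depends, here as in \cite{EGP}, on the
method of \L ojasiewicz and Simon \cite{Lo,S}. We do not simplify that step, but we derive
the inequality it needs from the finite dimensional one instead of quoting it.

Section \ref{stat} collects what we need about the stationary problem. Well-posedness is
proved in Section \ref{source}, and blow-up and convergence in Section \ref{nosource}.
Section \ref{further} contains a by-product and two questions.

\section{The stationary problem}\label{stat}

\subsection{Setting and two bilinear estimates}

Let $V=W^{2,2}_0(\Omega)$ in the Dirichlet case and
$V=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ in the Navier case. We write $\|\cdot\|_p$ for the
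$L^p(\Omega)$-norm, $(\cdot,\cdot)_2$ for the scalar product of $L^2(\Omega)$, and
$$
(v,w)=(\Delta v,\Delta w)_2,\qquad \|v\|=\|\Delta v\|_2\qquad(v,w\in V).
$$
The letter $C$ denotes positive constants that may change from line to line.

We use the following facts of linear elliptic theory \cite[Chapter 2]{GGS}. On $V$, the norm
$\|\cdot\|$ is equivalent to that of $W^{2,2}(\Omega)$. The self-adjoint operator $A$ in
$L^2(\Omega)$ associated with $(\cdot,\cdot)$ is $\Delta^2$, and its domain $D(A)$ consists
of the functions in $W^{4,2}(\Omega)$ that satisfy the boundary conditions. On $D(A)$, the
norm $\|Av\|_2$ is equivalent to that of $W^{4,2}(\Omega)$. The embeddings
$D(A)\subset V\subset L^\infty(\Omega)$ are compact. Hence $L^2(\Omega)$ has an orthonormal
basis $\{e_k\}$ of eigenfunctions of $A$, with eigenvalues
$0<\lambda_1\le\lambda_2\le\cdots$, and
\begin{equation}\label{poincare}
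\lambda_1\|v\|_2^2\le\|v\|^2,\qquad\lambda_1\|v\|^2\le\|Av\|_2^2 .
\end{equation}
We also use Agmon's inequality \cite{A,T}:
\begin{equation}\label{agmon}
\|\phi\|_\infty^2\le C\|\phi\|_2\,\|\phi\|_{W^{2,2}(\Omega)}
\qquad\forall\phi\in W^{2,2}(\Omega).
\end{equation}

The symmetric bracket $[v,w]=\frac12(v_{xx}w_{yy}+v_{yy}w_{xx})-v_{xy}w_{xy}$ satisfies
$$
[v,v]=\det(D^2v),\qquad[v,v]-[w,w]=[v+w,v-w],
$$
and $|[v,w]|\le|D^2v|\,|D^2w|$. By H\"older's inequality, and by \eqref{agmon} applied to
the entries of $D^2v$,
\begin{align}
\|[v,w]\|_1&\le C\|v\|\,\|w\|&&\forall v,w\in V,\label{L1}\\
\|[v,w]\|_2^2&\le C\|v\|\,\|Av\|_2\,\|w\|^2&&\forall v\in D(A),\ w\in V.\label{L2}
\end{align}

\subsection{The energy and the mountain pass level}

In the rest of this section $V=W^{2,2}_0(\Omega)$. Put
$$
I(v)=\int_\Omega v_xv_yv_{xy},\qquad J(v)=\frac12\|v\|^2-I(v),\qquad
b(u,v,w)=\int_\Omega[u,v]\,w .
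$$
By \eqref{L1}, $b$ is continuous on $V^3$. As in the theory of von K\'arm\'an plates, it is
symmetric in its three arguments. Indeed, for test functions we have
$2[u,v]=(u_{yy}v_x-u_{xy}v_y)_x+(u_{xx}v_y-u_{xy}v_x)_y$, so that
$$
2b(u,v,w)=\int_\Omega\big(u_{xy}(v_xw_y+v_yw_x)-u_{yy}v_xw_x-u_{xx}v_yw_y\big).
$$
This is symmetric in $v,w$, while $b$ is symmetric in $u,v$ by definition. Since
$\int_\Omega v_{yy}v_x^2=\int_\Omega v_{xx}v_y^2=-2I(v)$, we also get $b(v,v,v)=3I(v)$. By
density these facts hold on $V$. Therefore the gradient $G(v)\in V$ of $J$ is given by
\begin{equation}\label{G}
(G(v),w)=(v,w)-\int_\Omega w\det(D^2v)\qquad\forall w\in V,
\end{equation}
and its zeros are the weak solutions of
\begin{equation}\label{stationary}
\Delta^2u=\det(D^2u)\quad\text{in }\Omega,\qquad u=u_\nu=0\quad\text{on }\partial\Omega .
\end{equation}
Moreover,
\begin{equation}\label{nehari}
(G(v),v)=\|v\|^2-3I(v)=\tfrac12\big(6J(v)-\|v\|^2\big).
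\end{equation}
Let $\mathcal N_+$ and $\mathcal N_-$ be the subsets of $V$ where this quantity is positive
and negative, respectively. The mountain pass level is
$$
d=\inf_\gamma\ \max_{0\le s\le1}J(\gamma(s)),
$$
where $\gamma$ ranges over the continuous paths in $V$ with $\gamma(0)=0$ and
$J(\gamma(1))<0$. We need only the following property of $d$, which is usual in the
potential well method \cite{PS}.

\begin{lemma}\label{well}
We have $0<d<\infty$ and $3I(v)\le\|v\|^3/\sqrt{6d}$ for all $v\in V$. In particular,
$J(v)\ge d$ whenever $\|v\|^2=6d$.
\end{lemma}

\begin{proof}
The functional $I$ is odd. It is not identically zero, for otherwise $b=0$ by polarization
and every test function would have zero Hessian determinant. Hence
$\sigma=\sup_{\|v\|=1}I(v)$ is positive and finite, and
$J(v)\ge\frac12\|v\|^2-\sigma\|v\|^3$. So each admissible path crosses the sphere
$\|v\|=1/(3\sigma)$, on which $J\ge1/(54\sigma^2)$. Conversely, if $\|v\|=1$ and $I(v)>0$,
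a long segment of the ray through $v$ is an admissible path, and the maximum of $J$ on it is
$1/(54I(v)^2)$. Thus $d=1/(54\sigma^2)$, that is, $3\sigma=1/\sqrt{6d}$.
\end{proof}

\subsection{The gradient inequality}

The next lemma serves only to show that a global solution cannot have two limit points. Its
proof is Simon's reduction \cite{S}; see also \cite{HJ}. It uses the inequality of
\L ojasiewicz \cite{Lo}: if $\varphi$ is real analytic near $z_0\in\mathbb{R}^n$, there
are $\theta\in(0,\frac12]$ and $C>0$ such that
$|\varphi(z)-\varphi(z_0)|^{1-\theta}\le C|\nabla\varphi(z)|$ near $z_0$.

\begin{lemma}\label{LS}
If $G(\overline u)=0$, there are $\theta\in(0,\frac12]$ and $C>0$ such that
$|J(v)-J(\overline u)|^{1-\theta}\le C\|G(v)\|$ for all $v$ in a neighborhood of
$\overline u$ in $V$.
\end{lemma}

\begin{proof}
The map $G$ is a continuous quadratic polynomial, and $G'(\overline u)=\mathrm{Id}-L$ with
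$(Lv,w)=2b(\overline u,w,v)$. The operator $L$ is self-adjoint, and it is compact because
$\|Lv\|\le C\|v\|_\infty$. So $Z=\ker G'(\overline u)$ is finite dimensional and, if $P$ is
the orthogonal projection onto $Z$, then $G'(\overline u)+P$ is an isomorphism of $V$. By
the analytic inverse function theorem \cite[\S15]{D}, $G+P$ has an analytic local inverse
$\Psi$ with $\Psi(P\overline u)=\overline u$. Let $\varphi$ be the restriction of
$J\circ\Psi$ to $Z$.

For $v$ near $\overline u$ put $v^*=\Psi(Pv)$. Since $v=\Psi(Pv+G(v))$, we have
$\|v-v^*\|\le C\|G(v)\|$. Hence $\|G\|\le C\|G(v)\|$ on the segment from $v$ to $v^*$, and
$$
|J(v)-J(v^*)|\le C\|G(v)\|^2,\qquad|\nabla\varphi(Pv)|\le C\|G(v^*)\|\le C\|G(v)\| .
$$
The inequality of \L ojasiewicz at $P\overline u$ now gives
$|J(v^*)-J(\overline u)|^{1-\theta}\le C\|G(v)\|$. As $2(1-\theta)\ge1$, the lemma follows
from the triangle inequality.
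\end{proof}

\section{The parabolic problem with a source}\label{source}

Here the two boundary conditions are treated together, and constants depend only on
$\Omega$. For $0<T\le\infty$ let
$$
\mathcal X_T=C([0,T);V)\cap L^2(0,T;D(A))\cap W^{1,2}(0,T;L^2(\Omega)).
$$
This is the solution class of \cite{EGP}, with the boundary conditions included in $D(A)$.
We set
$$
|u|_T=\max\Big\{\sup_{0\le t<T}\|u(t)\|,\ \|Au\|_{L^2(Q_T)}\Big\}.
$$

\begin{lemma}\label{linear}
For $u_0\in V$ and $g\in L^2(Q_T)$, exactly one $u\in\mathcal X_T$ satisfies $u_t+Au=g$ and
$u(0)=u_0$. Moreover, $|u|_T\le\|u_0\|+\|g\|_{L^2(Q_T)}$.
\end{lemma}

\begin{proof}
The coefficients $c_k=(u,e_k)_2$ must solve $c_k'+\lambda_kc_k=g_k:=(g,e_k)_2$ with
$c_k(0)=(u_0,e_k)_2$, and this determines them. Squaring the equation and integrating gives
$$
\lambda_kc_k(t)^2+\int_0^t\big((c_k')^2+\lambda_k^2c_k^2\big)
=\lambda_kc_k(0)^2+\int_0^tg_k^2 .
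$$
The right hand sides at $t=T$ have sum $\|u_0\|^2+\|g\|_{L^2(Q_T)}^2$. Hence
$\sum_k c_ke_k$ converges in $V$ uniformly in $t$, in $L^2(0,T;D(A))$ and in
$W^{1,2}(0,T;L^2(\Omega))$. Its sum is the solution and obeys the stated bound.
\end{proof}

Every $u\in\mathcal X_T$ arises in this way, with $g=u_t+Au$. So $|u|_T<\infty$, and the
eigenfunction expansion of $u$ converges in the three norms just listed.

By the Cauchy--Schwarz inequality and by \eqref{poincare},
$$
\int_0^T\|u\|\,\|Au\|_2\le\min\{T^{1/2},\lambda_1^{-1/2}\}\,|u|_T^2 .
$$
Integrating \eqref{L2} in time, we therefore find $K=K(\Omega)$ such that, for all
$u,v\in\mathcal X_T$,
\begin{equation}\label{bilinear}
\|[u,v]\|_{L^2(Q_T)}\le\kappa_T\,|u|_T\,|v|_T,\qquad\kappa_T:=K\min\{T,1\}^{1/4}.
\end{equation}

The following estimate will be used twice. A similar computation serves a different purpose
in \cite[Theorem 4.11]{EGP}.

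\begin{lemma}\label{gronwall}
If $u,v\in\mathcal X_T$ solve the equation in \eqref{P} with the same source, then
$$
\|u(t)-v(t)\|_2^2\le\|u(s)-v(s)\|_2^2\,\exp\Big(C\int_s^t\|u+v\|^4\Big)
\qquad(0\le s\le t<T).
$$
\end{lemma}

\begin{proof}
The difference $w=u-v$ satisfies $w_t+Aw=[u+v,w]$. Testing with $w$ and using \eqref{L1},
\eqref{agmon} and Young's inequality, we get
$$
\frac12\frac{d}{dt}\|w\|_2^2+\|w\|^2\le C\|u+v\|\,\|w\|^{3/2}\|w\|_2^{1/2}
\le\|w\|^2+C\|u+v\|^4\|w\|_2^2 .
$$
Gronwall's lemma concludes the proof.
\end{proof}

We can now prove well-posedness. If $f$ is given only on a bounded time interval, we extend
it by zero. We denote by $T^*$ the supremum of the finite $T$ for which \eqref{P} has a
solution in $\mathcal X_T$.

\begin{theorem}\label{exist}
Let $u_0\in V$, $\lambda\in\mathbb{R}$, $0<T\le\infty$ and $f\in L^2(Q_T)$. Under either
boundary condition, \eqref{P} has at most one solution in $\mathcal X_T$. It has one if
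\begin{equation}\label{small}
8\kappa_T\big(\|u_0\|+|\lambda|\,\|f\|_{L^2(Q_T)}\big)\le1 .
\end{equation}
This is the case, in particular,\par
(i) for arbitrary $u_0$, $\lambda$ and $f$, if $T$ is small enough;\par
(ii) for arbitrary $T$ and $f$, if $\|u_0\|$ and $|\lambda|$ are small enough.\par\noindent
If $T^*<\infty$, then $\|u(t)\|\to\infty$ as $t\nearrow T^*$. More precisely,
\begin{equation}\label{rate}
\liminf_{t\nearrow T^*}\ (T^*-t)^{1/4}\|u(t)\|\ge\frac1{8K}\,.
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{gronwall}.

\textsc{Step 1. Existence.} Let $R=\|u_0\|+|\lambda|\,\|f\|_{L^2(Q_T)}$ and let
$\mathcal B$ be the closed ball of center $0$ and radius $R$ in $L^2(Q_T)$. For
$g\in\mathcal B$, let $u_g$ be the solution given by Lemma \ref{linear} with datum $u_0$ and
right hand side $g+\lambda f$. Then $|u_g|_T\le2R$ and
$|u_g-u_h|_T\le\|g-h\|_{L^2(Q_T)}$. By \eqref{bilinear} and \eqref{small}, the map
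$\Phi(g)=[u_g,u_g]$ satisfies
\begin{gather*}
\|\Phi(g)\|_{L^2(Q_T)}\le4\kappa_TR^2\le R,\\
\|\Phi(g)-\Phi(h)\|_{L^2(Q_T)}\le4\kappa_TR\,|u_g-u_h|_T\le\tfrac12\|g-h\|_{L^2(Q_T)} .
\end{gather*}
So $\Phi$ has a fixed point $g\in\mathcal B$, and $u_g$ solves \eqref{P}. Statements (i) and
(ii) follow because $\kappa_T\to0$ as $T\to0$ and $\kappa_T\le K$.

\textsc{Step 2. Continuation.} Let $t<T^*<\infty$ and restart the problem from $u(t)$.
Condition \eqref{small} must fail on each interval $(t,t')$ with $t'>T^*$, since otherwise
$u$ could be continued beyond $T^*$. Letting $t'\searrow T^*$, we obtain
$$
8K(T^*-t)^{1/4}\big(\|u(t)\|+|\lambda|\,\|f\|_{L^2(\Omega\times(t,T^*))}\big)\ge1,
$$
which implies \eqref{rate}.
\end{proof}

\section{The parabolic problem without a source}\label{nosource}

In this section the boundary conditions are of Dirichlet type, $\lambda=0$, and $u$ is the
solution of \eqref{P} on $[0,T^*)$ with $u_0\in W^{2,2}_0(\Omega)$. We call $u$ global if
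$T^*=\infty$, and we put
$$
m(t)=\|u(t)\|_2^2,\qquad E(t)=J(u(t)).
$$

\subsection{Two preliminary lemmas}

\begin{lemma}\label{identities}
The function $E$ is locally absolutely continuous, $m$ is of class $C^1$, and almost
everywhere
\begin{equation}\label{id}
E'=-\|u_t\|_2^2,\qquad m'=2(u,u_t)_2=\|u\|^2-6E .
\end{equation}
\end{lemma}

\begin{proof}
Let $T<T^*$ and let $u_n$ be the partial sums of the eigenfunction expansion of $u$. They
take values in finite dimensional spaces, so \eqref{G} and the chain rule give
$$
J(u_n(t))-J(u_n(0))=\int_0^t\big(Au_n-[u_n,u_n],\partial_tu_n\big)_2\qquad(t<T).
$$
We know that $|u_n-u|_T\to0$ and that $\partial_tu_n\to u_t$ in $L^2(Q_T)$. By
\eqref{bilinear}, also $[u_n,u_n]\to[u,u]$ in $L^2(Q_T)$. The first identity follows in the
limit. For the second, test the equation with $u$ and use \eqref{nehari}; the resulting
right hand side is continuous in $t$.
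\end{proof}

\begin{lemma}\label{trap}
Assume that $J(u_0)\le d$ and $u_0\in\mathcal N_+\cup\mathcal N_-$. Then $E(t)<d$ for
$0<t<T^*$. Moreover, on $[0,T^*)$ we have $\|u\|^2<6d$ if $u_0\in\mathcal N_+$, and
$\|u\|^2>6d$ if $u_0\in\mathcal N_-$.
\end{lemma}

\begin{proof}
By \eqref{nehari} and \eqref{id}, $m'(0)\ne0$. So $u$ is not constant on any interval
$[0,t]$, and $E(t)<E(0)\le d$ for $t>0$. By Lemma \ref{well}, $u(t)$ cannot lie on the
sphere $\|v\|^2=6d$ for $t>0$. It remains to locate $u_0$. If $u_0\in\mathcal N_+$, then
$\|u_0\|^2<6J(u_0)\le6d$. If $u_0\in\mathcal N_-$, then
$\|u_0\|^2<3I(u_0)\le\|u_0\|^3/\sqrt{6d}$.
\end{proof}

\subsection{Blow-up in finite time}

Whenever $T^*<\infty$, we have
\begin{equation}\label{blow}
\|u(t)\|\to\infty\quad\text{and}\quad\|u(t)\|_{W^{1,4}_0(\Omega)}\to\infty
\qquad\text{as }t\nearrow T^* .
\end{equation}
The first limit is part of Theorem \ref{exist}. The second follows from the first, because
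$$
\tfrac12\|u\|^2\le J(u_0)+I(u)\le J(u_0)+C\|u\|\,\|\nabla u\|_4^2 .
$$
So it suffices to show that $T^*$ is finite. We begin with the criterion that allows high
energy, since the rest of the section depends on it.

\begin{theorem}\label{high}
If $\lambda_1\|u_0\|_2^2>6J(u_0)$, then
$$
T^*\le\frac{2\|u_0\|_2^2}{\lambda_1\|u_0\|_2^2-6J(u_0)}<\infty
$$
and \eqref{blow} holds.
\end{theorem}

\begin{proof}
Let $H=\lambda_1m-6E$. By \eqref{id} and \eqref{poincare},
$$
m'\ge H,\qquad H'=\lambda_1m'+6\|u_t\|_2^2\ge\lambda_1H .
$$
Since $H(0)>0$, both $H$ and $m'$ stay positive. The Cauchy--Schwarz inequality then gives
$mH'\ge6\|u\|_2^2\|u_t\|_2^2\ge\frac32(m')^2$. As $m'/H\ge1$, it follows that
$$
\Big(\frac mH\Big)'\le\frac{m'}{H}-\frac32\Big(\frac{m'}H\Big)^2\le-\frac12\,.
$$
But $m/H\ge0$ on $[0,T^*)$, so $T^*\le2m(0)/H(0)$.
\end{proof}

Any time can be taken as the initial one. Theorem \ref{high} and \eqref{id} therefore yield
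the following a priori bounds.

\begin{corollary}\label{apriori}
If $u$ is global, then
$$
0\le\lambda_1m(t)\le6E(t)\le6J(u_0)\quad\forall t\ge0,\qquad
\int_0^\infty\|u_t\|_2^2\le J(u_0).
$$
\end{corollary}

\begin{theorem}\label{low}
If $u_0\in\mathcal N_-$ and $J(u_0)\le d$, then $T^*<\infty$ and \eqref{blow} holds.
\end{theorem}

\begin{proof}
If $u$ were global, \eqref{id} and Lemma \ref{trap} would give $m'(t)\ge6(d-E(1))>0$ for all
$t\ge1$. But $m$ would be bounded, by Corollary \ref{apriori}.
\end{proof}

\subsection{Behavior of global solutions}

\begin{theorem}\label{conv}
If $u$ is global, there is a solution $\overline u$ of \eqref{stationary} such that
$u(t)\to\overline u$ in $W^{4,2}(\Omega)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Constants may now depend on $u$, but not on time. Let $S$ be the set of times $t>0$ at which
$u$ is differentiable in $L^2(\Omega)$, $u(t)\in D(A)$, and both the equation and \eqref{id}
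hold. Its complement in $(0,\infty)$ has measure zero.

\textsc{Step 1. The velocity tends to zero.} By \eqref{id} and Corollary \ref{apriori},
\begin{equation}\label{key}
\|u\|^2=6E+2(u,u_t)_2\le C(1+\|u_t\|_2)\qquad\text{on }S .
\end{equation}
Since $u_t\in L^2(Q_\infty)$, the integrals of $\|u\|^4$ over intervals of length $2$ are
uniformly bounded. Apply Lemma \ref{gronwall} to $u$ and $u(\cdot+h)$ with $0<h<1$, divide
by $h^2$ and let $h\to0$. This gives $\|u_t(t)\|_2^2\le C\|u_t(s)\|_2^2$ for $s,t\in S$ with
$t-1\le s\le t$. Integrating in $s$, we find
\begin{equation}\label{velocity}
\|u_t(t)\|_2^2\le C\int_{t-1}^t\|u_t\|_2^2\longrightarrow0
\qquad(t\in S,\ 1\le t\to\infty).
\end{equation}

\textsc{Step 2. Compactness.} By \eqref{key} and \eqref{velocity}, $\|u\|$ is bounded on
$S\cap[1,\infty)$. So is $\|Au\|_2$, because the equation and \eqref{L2} give
$$
\|Au\|_2\le\|u_t\|_2+C\|u\|^{3/2}\|Au\|_2^{1/2}.
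$$
Closed balls of $D(A)$ are compact in $V$, and $u$ is continuous in $V$. Hence $u(t)$ lies
in one such ball for all $t\ge1$. The set $\omega$ of limit points of $u(t)$ in $V$, as
$t\to\infty$, is thus a nonempty compact subset of this ball, and $u(t)$ approaches it. On
$\omega$ the energy equals $E_\infty=\lim_{t\to\infty}E(t)$. By \eqref{G} we have
$(G(u),w)=-(u_t,w)_2$ for all $w\in V$, whence
\begin{equation}\label{gradient}
\|G(u)\|\le C\|u_t\|_2\qquad\text{on }S .
\end{equation}
By \eqref{velocity} and continuity, $G=0$ on $\omega$.

\textsc{Step 3. There is only one limit point.} Let $\delta=E-E_\infty\ge0$. If
$\delta(t_0)=0$ for some $t_0$, then $u$ is constant for $t\ge t_0$. Otherwise, cover
$\omega$ by finitely many of the neighborhoods from Lemma \ref{LS}, and let $\theta$ be the
least of their exponents. For large $t\in S$ we have $\delta\le1$ and, by \eqref{gradient},
$\delta^{1-\theta}\le C\|u_t\|_2$. Therefore
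$$
-(\delta^\theta)'=\theta\,\delta^{\theta-1}\|u_t\|_2^2\ge\frac\theta C\,\|u_t\|_2
$$
for almost all large $t$, and $\int_0^\infty\|u_t\|_2<\infty$. In both cases $u(t)$ has a
limit $\overline u$ in $L^2(\Omega)$. So $\omega=\{\overline u\}$ and $u(t)\to\overline u$
in $V$.

\textsc{Step 4. Convergence in $W^{4,2}(\Omega)$.} On $S$ we have
$A(u-\overline u)=[u+\overline u,u-\overline u]-u_t$. By \eqref{L2} and the preceding steps,
$$
\|A(u(t)-\overline u)\|_2\le C\|u(t)-\overline u\|+\|u_t(t)\|_2\longrightarrow0
\qquad(t\in S,\ t\to\infty).
$$
The restriction $t\in S$ can be dropped, again because closed balls of $D(A)$ are closed in
$V$.
\end{proof}

\begin{theorem}\label{decay}
If $u_0\in\mathcal N_+$ and $J(u_0)\le d$, then $u$ is global and $u(t)\to0$ in
$W^{4,2}(\Omega)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{trap}, $\|u\|$ is bounded, so $u$ is global by Theorem \ref{exist}. Let
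$\overline u$ be its limit. By \eqref{nehari} and Lemma \ref{trap},
$\|\overline u\|^2=6J(\overline u)<6d$. On the other hand, Lemma \ref{well} gives
$\|\overline u\|^2=3I(\overline u)\le\|\overline u\|^3/\sqrt{6d}$. Hence $\overline u=0$.
\end{proof}

\section{A further result and open problems}\label{further}

\subsubsection*{The energy decides the alternative.}
The same estimates characterize blow-up. For analogous facts about the semilinear heat
equation, see \cite{QS}.

\begin{proposition}
In the setting of Section \ref{nosource}, either $u$ is global and $E(t)\ge0$ for all $t$,
or $T^*<\infty$ and $E(t)\to-\infty$ as $t\nearrow T^*$.
\end{proposition}

\begin{proof}
The global case is covered by Corollary \ref{apriori}. Suppose that $T^*<\infty$ and that
the nonincreasing function $E$ is bounded below. Then $u_t\in L^2(Q_{T^*})$, so $m$ is
bounded and \eqref{key} holds almost everywhere on $(0,T^*)$. Thus $\|u\|^4$ is integrable
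on $(0,T^*)$, which contradicts \eqref{rate}.
\end{proof}

We end with two questions that our argument does not answer.\par\medskip\noindent
$\bullet$ {\bf Navier conditions.}\par
Section \ref{source} applies to them, but the form $b$ is no longer symmetric and
Lemma \ref{identities} is lost. Are global solutions still bounded?\par\medskip\noindent
$\bullet$ {\bf The blow-up rate.}\par
The exponent $\frac14$ in \eqref{rate} is the one suggested by the scaling
$u(x,t)\mapsto u(\mu x,\mu^4t)$ of the equation without source. Is there a matching upper
bound?

\end{document}
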